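# Response solutions at a degenerate resonance: existence without twist, infinite multiplicity, and failure in higher codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corsi and Gentile proved that a resonant circle of a twist Hamiltonian with one degree of freedom leaves at least one response solution under every small analytic forcing with Bryuno frequency. They also gave a non-Hamiltonian version based on Melnikov functions. We replace the twist by a sign change, which is necessary and sufficient, and the Melnikov hypothesis by negativity of a Brouwer degree. For Diophantine frequencies these results hold in finite smoothness, and analytic twist systems with at least two forcing frequencies have infinitely many response solutions. Finally, we show that the expected extension to two or more resonant degrees of freedom is false for smooth perturbations, and false in its uniform form for analytic ones.

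## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $\omega\in\mathbb R^d$ have rationally independent components. For $\nu\in\mathbb Z^d$, $|\nu|$ is the $\ell^1$ norm. Put $\alpha_j=\min_{0<|\nu|\le2^j}|\omega\cdot\nu|$. The vector $\omega$ is *Bryuno* if $\sum_j2^{-j}\log(1/\alpha_j)<\infty$. It is *Diophantine* if $|\omega\cdot\nu|\ge\gamma|\nu|^{-\tau}$ for all $\nu\neq0$, with $\gamma>0$ and $\tau\ge1$.

Write $D=\omega\cdot\partial_\theta$, and let a bar denote the average over $\theta\in\mathbb T^d$. Consider
$$\dot z=F(\omega t,z),\qquad z\in\mathcal M=\mathbb T^{a}\times\mathbb R^{m-a}.$$
A *response solution* is a solution $u(\omega t)$ with $u:\mathbb T^d\to\mathcal M$ continuous and homotopic to a constant. A Hamiltonian $H(\theta,x,y)$, with $(x,y)\in\mathbb T^r\times\mathbb R^r$, has the field $(\partial_yH,-\partial_xH)$.

### 1.1 Previous results

Corsi and Gentile [CG2], extending [CG1], studied the analytic system
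$$\dot x=\omega_0(y)+\varepsilon f_1(\omega t,x,y),\qquad \dot y=\varepsilon f_2(\omega t,x,y),\qquad\omega_0(0)=0,\tag{1.1}$$
with $\omega$ Bryuno and with the twist condition $\omega_0'(0)\ne0$. For small $\varepsilon$ they found one response solution in two cases:

- the first non-vanishing Melnikov function has a zero of odd order and suitable sign;
- the system is Hamiltonian, with no condition on the perturbation.

They raise the question of dropping the twist condition.

For autonomous convex Hamiltonians, persistence under arbitrary perturbations is known for one resonance and for periodic orbits. With one resonance, Cheng obtained one torus for a prescribed frequency [C1] and two for a positive measure set of frequencies [C2]. The periodic case is due to Bernstein and Katok [BK]. Non-convex cases with one resonance are treated in [PK, CFG].

For $r\ge2$, Corsi and Gentile [CG3] treated $\frac12|y|^2+\varepsilon f(\theta,x)$ with $f$ even in $\theta$. They record the expectation that one torus of prescribed frequency survives any perturbation of a convex Hamiltonian, and state this as an open problem. Trujillo [Tr] states such a result for a non-convex class; see the end of Section 1.2.

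Particular degenerate equilibria have been treated by Xu and You [XY] and, under conditions on the forcing, by Si and Yi [SY] and by Cheng, de la Llave and Wang [CLW].

### 1.2 New results

Theorems 1 and 2 hold in each of two settings.

- **(A)** $\omega$ is Bryuno, the data are real analytic, and $\|\cdot\|$ is the supremum norm on a complex neighbourhood of fixed width. The solutions obtained are analytic.
- **(S)** $\omega$ is Diophantine, and $\|\cdot\|$ is the $C^k$ norm on a real neighbourhood of fixed width, where $k=\lceil160\,md\tau\rceil$ ($C^{k+1}$ for Hamiltonians). The solutions obtained are $C^1$.

**Theorem 1 (negative degree).** Let $m=2$, let $\Omega\subset\mathcal M$ be bounded and open, and let $\|F\|\le M$ on a neighbourhood of $\mathbb T^d\times\overline\Omega$. There is $\varepsilon_*>0$, depending only on $\omega$, $M$ and the width, with the following property. If
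$$\|F-\bar F\|\le\varepsilon\le\varepsilon_*,\qquad|\bar F|>\varepsilon^{9/8}\text{ on }\partial\Omega,\qquad\deg(\bar F,\Omega,0)<0,$$
then there is a response solution within $\varepsilon^{1/2}$ of a point of $\Omega$.

Thus every isolated planar equilibrium of negative index persists, however degenerate it is. The sign matters: $\dot z=i(\omega\cdot\nu)z+\varepsilon e^{i\nu\cdot\omega t}$, with $\nu\ne0$, has degree $+1$ and no bounded solution. In Section 3 we deduce the non-Hamiltonian theorem of [CG2] and remove the twist condition from its first-order case.

**Theorem 2 (no twist).** Let $H=h(y)+P(\theta,x,y)$.

(a) Let $r=1$. If $h'$ takes both signs on an interval $J$, then for every sufficiently small $P$ there is a response solution with $y\in J$. If $h'$ does not take both signs, this fails for some arbitrarily small $P$.

(b) Let $r$ be arbitrary and let $h$ be even with $h''(0)$ positive definite. Then there is a response solution for every sufficiently small $P$ with $P(-\theta,x,-y)=P(\theta,x,y)$.

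Part (b) extends [CG3] to action-dependent and finitely smooth perturbations.

**Theorem 3 (infinitely many solutions).** Let $r=1$, $d\ge2$, and let $\omega$ be Diophantine. Let $h$ be analytic with $h'(0)=0\ne h''(0)$. For every real analytic $P$ that is small enough on a fixed complex neighbourhood, $h+P$ has infinitely many analytic response solutions, all with $y=O(\|P\|^{1/3})$.

For the last result, let $Q$ be any symmetric $d\times d$ matrix and set
$$H_0=\omega\cdot A+\tfrac12A\cdot QA+\tfrac12|y|^2,\qquad(q,A)\in\mathbb T^d\times\mathbb R^d .$$
The forced case is $Q=0$ and the convex case is $Q>0$. An *$\omega$-torus* of a perturbation of $H_0$ is a family of solutions with
$$q=\theta+w(\theta),\qquad x=u(\theta),\qquad\theta=\theta_0+\omega t,$$
where $w:\mathbb T^d\to\mathbb R^d$ and $u:\mathbb T^d\to\mathbb R^r$ are continuous. Shifting $\theta$, we always take $\bar w=0$.

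**Theorem 4 (failure in higher codimension).** Let $d,r\ge2$, with any $\omega$ and $Q$ as above.

(a) There are a $C^\infty$ function $f(q,x,y)$ and $\delta>0$ such that, for all large $n$, the Hamiltonian $H_0+2^{-n}f$ has no $\omega$-torus with $w$ and $u$ both $n$-Lipschitz. If $Q=0$, no solution at all has $x(t)$ in a ball of radius $\delta$ for every $t$.

(b) For every $n$ there is a real trigonometric polynomial $P$ in $(q,x)$, affine in $y$, with $|P|\le1/n$ for $|\operatorname{Im}q_j|,|\operatorname{Im}x_j|,|y|\le n$, such that $H_0+P$ has no $\omega$-torus with $w$ and $u-\bar u$ holomorphic and bounded by $n$ for $|\operatorname{Im}\theta_j|<1/n$.

So the one-resonance case $r=1$ and the periodic case $d=1$ are the only ones in which persistence with prescribed frequency and uniform bounds can hold for all perturbations.

**Scope.** We do not discuss the continuity in $\varepsilon$ asserted in [CG2]. The solutions in Theorem 3 need not share a strip of analyticity. Theorem 4 does not settle the problem for one fixed analytic $f$, for perturbations independent of $y$, or for most frequencies.

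Theorem 4(b) includes the case $Q<0$ of [Tr]. It does not contradict the bare existence statement there, but it is incompatible with the fixed strip of analyticity that the scheme of [Tr] would give. The normal form in [Tr] has no gyroscopic term, and our example rests on such a term.

**Borrowed ideas.** Cutting off the iteration and removing the cut-offs at a well-chosen point comes from [CG1, CG2, CG3]. Our imaginary-time solution of the homological equation is close in spirit to Treschev's continuous averaging [TZ]. Section 4 uses Neishtadt's averaging [N] and secondary resonances, as in the Birkhoff–Lewis theorem. Section 5 uses classical gyroscopic stabilisation.

Constants $C$ may change from line to line.

## 2. Reduction to an autonomous vector field

For $S\subset\mathcal M$ let $S[\rho]$ be its open complex $\rho$-neighbourhood, and let $\mathbb T^d_\sigma=\{|\operatorname{Im}\theta_j|<\sigma\}$. In this section a prime is the $z$-derivative, $[V,W]=W'V-V'W$ and $\phi^*V=(\phi')^{-1}V\circ\phi$. On complex domains $\|\cdot\|$ is the supremum norm.

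In the Hamiltonian case each field comes with a single-valued Hamiltonian, whose supremum is included in $\|\cdot\|$. If $V$ has Hamiltonian $v$, then $\phi^*V$ has Hamiltonian $v\circ\phi$ for symplectic $\phi$, and $[W,V]$ has Hamiltonian $W\cdot\nabla v$. The estimates below therefore cover both cases.

**Proposition 5.** In setting (A) or (S), let $\Sigma\subset\mathcal M$ be compact. Suppose $\|F\|\le M$ and $\|F-\bar F\|\le\varepsilon$ near $\mathbb T^d\times\Sigma$, with $\varepsilon$ small in terms of $\omega$, $m$, $M$ and the width. Then there is an autonomous $C^1$ field $Y$ near $\Sigma$ with these properties.

1. $|Y-\bar F|+|Y'-\bar F'|\le\varepsilon^{9/8}$ on $\Sigma$.
2. If $z\in\Sigma$, $Y(z)=0$ and all eigenvalues of $Y'(z)$ are real, then there is a response solution with $|u-z|\le\varepsilon^{1/2}$.
3. If $F$ has a Hamiltonian $H$, then $Y$ has a $C^2$ Hamiltonian. It is even in $y$ if $H$ and $\Sigma$ are invariant under $(\theta,x,y)\mapsto(-\theta,x,-y)$.

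Zero eigenvalues and Jordan blocks are allowed in item 2.

### 2.1 Arithmetic

Define
$$K(\eta)=\inf\{|\nu|:\nu\ne0,\ |\omega\cdot\nu|<\eta\},\qquad\delta(\rho)=\rho^{1/(4d)}+\frac{12\log(1/\rho)}{K(\rho^{1/(8m)})},$$
and let $\rho_{n+1}=\rho_n^{3/2}$. For Bryuno $\omega$,
$$\sum_n\delta(\rho_n)\to0\quad\text{as }\rho_0\to0.\tag{2.1}$$
Indeed, $1/K\le\sum_{2^j\ge K}2^{-j}$, and $K(e^{-L})\le2^j$ exactly when $L<\log(1/\alpha_j)$. Hence
$$\int_0^\infty\frac{dL}{K(e^{-L})}\le\sum_j2^{-j}\log_+\frac1{\alpha_j}<\infty.$$
With $L_n=\frac1{8m}\log(1/\rho_n)$, monotonicity gives $L_n/K(e^{-L_n})\le3\int_{2L_n/3}^{L_n}dL/K(e^{-L})$. These intervals do not overlap, so (2.1) follows.

For Diophantine $\omega$ we have $K(\eta)\ge(\gamma/\eta)^{1/\tau}$. So for small $\rho$,
$$\delta(\rho)\le\tfrac14\rho^\beta,\qquad\beta=1/(16md\tau).\tag{2.2}$$

### 2.2 One step

Let $\mathcal R$ be the set of real $m\times m$ matrices with real spectrum.

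**Lemma 6.** Let $\rho$ be small in terms of $m,d,M$, let $\rho_+=\rho^{3/2}$, and suppose $\delta=\delta(\rho)<\sigma\le1$. Let $S\subset\mathcal M$ be compact. Let $X(z)$ and $P(\theta,z)$ be real holomorphic fields on $\mathbb T^d_\sigma\times S[\rho]$ with
$$|X'|,|X''|\le2M,\qquad\bar P=0,\qquad\|P\|\le\rho^6.$$
Put
$$S_+=\{z\in S:\ |X(z)|\le\rho^2,\ \operatorname{dist}(X'(z),\mathcal R)\le\rho^2\}.$$
Then a real holomorphic change of variables $\Psi(\theta,z)$ on $\mathbb T^d_{\sigma-\delta}\times S_+[2\rho_+]$ transforms $X+P$ into $X+R$, where
$$|\Psi-z|\le\rho^5,\qquad|\Psi'-I|\le\rho^3,\qquad\|R\|\le C\rho^{10}.$$
The Hamiltonian structure and the symmetry of Proposition 5(3) are preserved.

*Proof.* Put $T=\rho^{-1/(4m)}$.

*The flow in imaginary time.* Take $z\in S_+$ and $A\in\mathcal R$ with $|X'(z)-A|\le2\rho^2$. In a unitary basis, $A$ is a real diagonal matrix plus a strictly upper triangular one. The Duhamel expansion of $e^{isA}$ in the triangular part stops after $m$ terms. Hence $|e^{isA}|\le CT^{m-1}$ for real $|s|\le T$.

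For $|\zeta|<\rho$ we have $X(z+\zeta)=A\zeta+O(\rho^2)$ and $X'(z+\zeta)=A+O(\rho)$. By Duhamel's formula, a solution of $d\zeta/ds=iX(z+\zeta)$ with $|\zeta(0)|<4\rho_+$ satisfies
$$|\zeta(s)|\le CT^m(\rho_++\rho^2)\le C\rho^{5/4}<\rho\qquad(|s|\le T).$$
So the flow $\phi^{is}$ of $X$ maps $S_+[4\rho_+]$ holomorphically into $S[\rho]$. Since $T^m\rho=\rho^{3/4}$ is small, the same argument for the variational equation gives $|((\phi^{is})')^{\pm1}|\le CT^{m-1}$.

*The homological equation.* Write $P=\sum P_\nu e^{i\nu\cdot\theta}$, $\lambda=\omega\cdot\nu$ and $T_\nu=T\operatorname{sgn}\lambda$. If $|\lambda|\ge T^{-1/2}$, set
$$W_\nu=-i\int_0^{T_\nu}e^{-\lambda s}(\phi^{is})^*P_\nu\,ds.$$
Otherwise set $W_\nu=0$. The substitution $s\mapsto-s$ shows that $W=\sum W_\nu e^{i\nu\cdot\theta}$ is real. Since $\frac d{ds}(\phi^{is})^*V=i[X,(\phi^{is})^*V]$, the retained modes satisfy
$$i\lambda W_\nu+[X,W_\nu]=P_\nu-e^{-|\lambda|T}(\phi^{iT_\nu})^*P_\nu .$$
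The omitted non-zero modes have $|\nu|\ge K(T^{-1/2})$, so $e^{-\delta|\nu|/2}\le\rho^6$ for them. Also $\|P_\nu\|\le\rho^6e^{-\sigma|\nu|}$ and $\sum_\nu e^{-\delta|\nu|/2}\le C\delta^{-d}\le C\rho^{-1/4}$.

Put $E=P-DW-[X,W]$. On $\mathbb T^d_{\sigma-\delta}\times S_+[4\rho_+]$ we obtain
$$\|W\|\le C\rho^{11/2},\qquad\|E\|\le C\rho^{23/4}\big(\rho^6+T^me^{-\sqrt T}\big)\le\rho^{10}.$$

*The new field.* On $S_+[3\rho_+]$, Cauchy's estimate gives $|W'|\le C\rho^4$ and $\|[W,P]\|\le C\rho^{10}$. Let $\psi^t$ be the flow of $W$ at fixed $\theta$, and let $\Psi=\psi^1$. Regard $D$ as a vector field on $\mathbb T^d$. Then $[W,D+X]=E-P$, so
$$\Psi^*(D+X+P)=D+X+R,\qquad R=\int_0^1(\psi^t)^*\big(E+t[W,P]\big)\,dt.\tag{2.3}$$
This gives the estimates.

All these operations preserve Hamiltonian fields. In the symmetric case, the reflection $y\mapsto-y$ conjugates $\phi^{is}$ to $\phi^{-is}$ and preserves $S_+$. Hence, under $(\theta,x,y)\mapsto(-\theta,x,-y)$, the Hamiltonian of $W$ is odd and those of $E$ and $[W,P]$ are even. So $\psi^t$ commutes with this involution, and $R$ has an even Hamiltonian. ∎

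### 2.3 Iteration

In setting (A), after shrinking the width and enlarging $M$, we may assume
$$|\bar F'|,|\bar F''|\le M,\qquad\|F-\bar F\|\le\varepsilon\qquad\text{on }\mathbb T^d_\sigma\times\Sigma[\sigma],\quad\sigma\le1.\tag{2.4}$$
Start with $\rho_0=\varepsilon^{1/6}$, $\sigma_0=\sigma$, $S_0=\Sigma$, $X_0=\bar F$ and $P_0=F-\bar F$. At stage $n$, Lemma 6 gives $S_{n+1}$, $\Psi_n$ and $R_n$. Set
$$X_{n+1}=X_n+\bar R_n,\qquad P_{n+1}=R_n-\bar R_n,\qquad\sigma_{n+1}=\sigma_n-\delta(\rho_n).$$
Then $\|P_{n+1}\|\le C\rho_n^{10}\le\rho_{n+1}^6$, and the first two derivatives of $\bar R_n$ are $O(\rho_n^7)$ on $S_{n+1}[\rho_{n+1}]$. By (2.1), $\sigma_n\ge\sigma/2$. So the iteration continues indefinitely; the sets $S_n$ are allowed to become empty.

The map $\Phi_n=\Psi_0\circ\dots\circ\Psi_{n-1}$ transforms $F$ into $X_n+P_n$ and satisfies $|(\Phi_n')^{\pm1}|\le2$.

**Remark 7.** For Diophantine $\omega$, (2.2) shows that this works whenever (2.4) holds with $\sigma\ge\varepsilon^{\beta/6}$ and $\varepsilon$ is small in terms of $\omega,m,M$ alone.

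In setting (S), first extend $F$, or its Hamiltonian, to $\mathcal M$ by a cut-off. Take $\rho_0=(C\varepsilon)^{1/6}$ and $\sigma_n=\rho_n^\beta$. The Jackson–Moser–Zehnder smoothing lemma [Sa] gives real entire fields $F_n\to F$, obtained by convolution with a radial kernel, such that
$$\|F_{n+1}-F_n\|\le C\sigma_n^k\le C\rho_n^{10}\quad\text{on }\mathbb T^d_{\sigma_{n+1}}\times\mathcal M[\sigma_{n+1}],\qquad\|F_0-F\|_{C^1}\le C\sigma_0^{k-1}\le C\rho_0^9.$$
Moreover $F_0$ satisfies (2.4) with $\sigma_0$, $CM$ and $C\varepsilon$. Convolution preserves the Hamiltonian structure and the symmetry.

Start the iteration from $F_0$. By (2.2), $\Psi_n$ is defined for $\theta\in\mathbb T^d_{3\sigma_n/4}$, so $|\partial_\theta\Psi_n|\le\rho_n^4$ on $\mathbb T^d_{\sigma_{n+1}}$. Since $\Phi_{n+1}$ is real, on $\mathbb T^d_{\sigma_{n+1}}\times S_{n+1}[2\rho_{n+1}]$ we get
$$|\operatorname{Im}\Phi_{n+1}|\le4\rho_{n+1}+C\rho_0^4\sigma_{n+1}<\sigma_{n+1}.$$
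We may therefore add $\Phi_{n+1}^*(F_{n+1}-F_n)$ to $R_n$ and keep $\|R_n\|\le C\rho_n^{10}$. The iteration proceeds as before, and $\Phi_n$ now transforms $F_n$ into $X_n+P_n$.

### 2.4 Proof of Proposition 5

Mollifying an indicator function with a radial kernel gives a smooth $\chi_n$ on $\mathcal M$ that equals $1$ near $S_n$, is supported in $S_n[\rho_n]$, and satisfies $|\partial^j\chi_n|\le C\rho_n^{-j}$ for $j\le2$. Define
$$Y=X_0+\sum_{n\ge0}\chi_{n+1}\bar R_n .$$
In the Hamiltonian case, apply this formula to the Hamiltonians instead. The $n$-th term has $C^2$ norm at most $C\rho_n^{10}\rho_{n+1}^{-2}=C\rho_n^7$. Since $\rho_0^7\le C\varepsilon^{7/6}$, items 1 and 3 follow.

Let $z$ be as in item 2. If $z\in S_n$, then $\chi_1=\dots=\chi_n=1$ near $z$. Hence
$$|X_n(z)|+|X_n'(z)-Y'(z)|\le C\rho_n^7\le\rho_n^2,$$
and so $z\in S_{n+1}$. By induction, $z$ lies in every $S_n$.

The maps $u_n(\theta)=\Phi_n(\theta,z)$ satisfy $|u_{n+1}-u_n|\le2\rho_n^5$ on $\mathbb T^d_{\sigma_{n+1}}$. They converge uniformly on $\mathbb T^d_{\sigma/2}$ in setting (A), and in $C^1$ in setting (S). Writing $F_n=F$ in setting (A), we have for real $\theta$
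$$F_n(\theta,u_n)-Du_n=\Phi_n'(\theta,z)\big(X_n(z)+P_n(\theta,z)\big)\to0.$$
The limit is a response solution with $|u-z|\le4\rho_0^5\le\varepsilon^{1/2}$. ∎

## 3. Existence theorems

A real $2\times2$ matrix with non-positive determinant has real eigenvalues.

**Proof of Theorem 1.** Apply Proposition 5 with $\Sigma=\overline\Omega$. Then $Y\neq0$ on $\partial\Omega$ and $\deg(Y,\Omega,0)<0$. If every zero of $Y$ had $\det Y'>0$, there would be finitely many zeros and the degree would be their number. So some zero has $\det Y'\le0$, and item 2 applies. ∎

**Proof of Theorem 2.** (a) Choose $y_-<y_+$ in $J$ with $h'(y_-)h'(y_+)<0$, and take $\Sigma=\mathbb T\times[y_-,y_+]$. Let $g$ be the Hamiltonian of $Y$. Its gradient points outward along the whole boundary, or inward along the whole boundary. So $g$ has an interior extremum.

Suppose every critical point had $\det g''>0$. Each would have index $+1$, while the indices sum to the Euler characteristic $0$ of the annulus. This is impossible, so some critical point has $\det Y'=\det g''\le0$. It lies a fixed distance from the boundary, and item 2 applies.

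Conversely, if $\pm h'\ge0$ on $J$, then $P=\pm\varepsilon y$ gives $\pm\dot x\ge\varepsilon$, which excludes response solutions.

(b) Take $\Sigma=\mathbb T^r\times\{0\}$. Since $g$ is even in $y$, a maximum point $x_*$ of $g(\cdot,0)$ gives a zero $(x_*,0)$ of $Y$. There
$$Y'=\begin{pmatrix}0&g_{yy}\\-g_{xx}&0\end{pmatrix},\qquad g_{yy}>0,\quad-g_{xx}\ge0.$$
The square of this matrix has non-negative spectrum, so $Y'$ has real spectrum. ∎

We now recover the non-Hamiltonian theorem of [CG2]. Under the twist condition, [CG2] constructs for each $\xi$ a formal series $(\xi,0)+O(\varepsilon)$ with coefficients analytic in $(\theta,\xi)$. It solves (1.1) except for the average of the second equation, whose right-hand side is $\sum_j\varepsilon^j\Gamma_j(\xi)$. The $\Gamma_j$ are the Melnikov functions. The first one, $\Gamma_1=\bar f_2(\cdot,0)$, makes sense without twist. Changing the sign of $(f_1,f_2)$ if necessary, we take $\varepsilon>0$.

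**Corollary 8.** In setting (A), let $\Gamma=\Gamma_{k_0}$ be the first non-zero Melnikov function. Suppose that $\omega_0$ changes sign at $0$ and $\Gamma$ changes sign at $x_0$ in the same direction. If $k_0>1$, suppose also $\omega_0'(0)\ne0$. Then for small $\varepsilon>0$, (1.1) has a response solution tending to $(x_0,0)$ as $\varepsilon\to0$.

*Proof.* Fix a small $\delta>0$. It suffices to find, for all small $\varepsilon$, a solution within $C\delta$ of $(x_0,0)$.

If $k_0=1$, consider the square $|x-x_0|,|y|<\delta$. The averaged field has degree $-1$ there and has size at least $\varepsilon/C$ on the boundary. The oscillating part is $O(\varepsilon)$, so Theorem 1 applies.

If $k_0>1$, put $\mu=\sqrt\varepsilon$, $y=\mu p$ and $l=2k_0$. The field in $(x,p)$ is analytic in $\mu$ and vanishes at $\mu=0$. Perform $l-1$ ordinary averaging steps $z\mapsto z+\mu^jw_j(\theta,z)$. The field becomes $Z+O(\mu^l)$, where its average is
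$$Z=\mu\big(\omega_0'(0)p,\ \bar f_2(x,0)\big)+O(\mu^2).$$
The formal series, truncated after order $\varepsilon^{k_0}$, becomes a function $v=\sum\mu^jv_j(\theta,\xi)$ with $v_0=(\xi,0)$ and
$$Z(v)-Dv=\mu^{l-1}(0,\Gamma(\xi))+O(\mu^l).$$
By induction on $j<l$, $Dv_j$ is independent of $\theta$. It has zero mean, so $v_j$ is independent of $\theta$. Put $z(\xi)=\sum_{j<l}\mu^jv_j(\xi)$. Then
$$Z\big(z(\xi)+(0,s)\big)=\big(\mu\,\omega_0'(0)s,\ \mu^{l-1}\Gamma(\xi)\big)+O(\mu^l+\mu^2|s|).$$
On the curved rectangle $|\xi-x_0|<\delta$, $|s|<\mu^{l-3/2}$, the field $Z$ has degree $-1$, and $|Z|\ge\mu^{l-1/2}/C$ on the boundary. The oscillating part is $O(\mu^l)$, so Theorem 1 applies again. ∎

## 4. Proof of Theorem 3

Put $b=1/(8(\tau+d+2))$ and fix $N\ge\max(10/b,12/\beta)$. Throughout this section $\rho$ is small in terms of $\omega$ only.

A *$(\sigma,\rho)$-system* is a real holomorphic Hamiltonian $G(\theta,x,y)$ on the domain $|\operatorname{Im}\theta_j|,|\operatorname{Im}x|<\sigma$, $|y|<1$, such that
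$$|G-\tfrac12\rho y^2|\le\rho^{3/2},\qquad\rho^{1/N}\le\sigma\le1.$$
*Scaling by $\lambda$* means replacing $y$ by $\lambda y$ and dividing the Hamiltonian by $\lambda$. This preserves Hamilton's equations. We drop additive constants.

The theorem is trivial for $P=0$. Otherwise take $\rho=\|P\|^{1/3}$. Scaling $h+P$ by $\rho/h''(0)$ gives $\frac12\rho y^2+O(\rho^2)$, which is a $(\sigma,\rho)$-system. So it suffices to show that every $(\sigma,\rho)$-system has infinitely many analytic response solutions.

**Step 0: there is one solution.** Take $\Sigma=\mathbb T\times[-\frac12,\frac12]$. On $\Sigma[\sigma/4]$ the field differs from $(\rho y,0)$ by at most $C\rho^{3/2}\sigma^{-3}\le\rho^{5/4}$, together with two $z$-derivatives. Remark 7 applies with $\varepsilon=\rho$ and $M=1$. The first component of $Y$ is $\pm\rho/2+o(\rho)$ at $y=\pm\frac12$. The proof of Theorem 2(a) now gives an analytic response solution.

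**Step 1: averaging.** Let $\delta=\rho^b$. We perform $\lceil1/\delta\rceil$ averaging steps, each shrinking the domain by $\delta_1=\delta/\lceil1/\delta\rceil\ge\delta^2/2$.

At step $j$ the Hamiltonian is $g_j(x,y)+R_j$, with $|g_j|\le2\rho$, $\bar R_j=0$ and $|R_j|\le2\rho^{3/2}e^{-j}$. Solve $Dw=R_j$, so that $|w|\le C\delta_1^{-\tau-d}\sup|R_j|$, and let $W$ be the field of $w$. Apply (2.3), now with $E=[W,X]$ and $X$ the field of $g_j$. The new remainder is at most
$$C\delta_1^{-\tau-d-2}\rho\sup|R_j|\le C\rho^{3/4}\sup|R_j|.$$
Moving its average into $g_{j+1}$ continues the induction.

The total change of variables is $O(\rho)$-close to the identity, together with its first $z$-derivatives. It gives the Hamiltonian $\rho g(x,y)+R$, with
$$|g-\tfrac12y^2|\le2\rho^{1/2},\qquad|R|\le\exp(-\rho^{-b}).$$
Solve $\partial_yg(x,y_0(x))=0$ for $y_0=O(\rho^{1/2})$, and shift $y$ by $y_0(x)$. For $|\operatorname{Im}x|<\sigma-\delta$ and $|y|<\frac12$ we then have
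$$g=V(x)+\tfrac12y^2a(x,y),\qquad\int_{\mathbb T}V=0,\qquad|V|+|a-1|\le C\rho^{1/2}.$$
Put $\ell=\log(1/\rho)$ and $v=\max_{\mathbb T}V-\min_{\mathbb T}V$. Call the system *flat* if $v\le e^{-10\ell^2}$.

**Step 2: flat systems.** By the three lines theorem, $|V|\le v^{1/\ell}\le\rho^{10}$ for $|\operatorname{Im}x|\le(1-1/\ell)(\sigma-\delta)$. Make the symplectic change
$$\xi=c\int_0^xa(s,0)^{-1/2}ds,\qquad y=c\,a(x,0)^{-1/2}\eta,$$
where $c=1+O(\rho^{1/2})$ is chosen so that $\xi$ is an angle modulo $2\pi$. Then scale by $\rho$. The Hamiltonian becomes $\frac12c^2\rho^2\eta^2+O(\rho^{7/2})$. This is a $(\sigma',\rho')$-system with
$$\sigma'=(1-2/\ell)\sigma,\qquad\rho'=c^2\rho^2.$$
The whole change of variables is $(\xi,\eta)\mapsto(\xi,\rho\eta)+O(\rho^{1/4})$, together with its first $z$-derivatives.

Suppose that all the successive systems, with parameters $(\sigma_j,\rho_j)$, are flat. Then $\ell_j$ grows geometrically, so $\inf\sigma_j>0$. The composed changes $\Phi_j$ have $z$-derivative bounded by $2$. Hence $\Phi_j(\theta,\xi,0)$ converges uniformly on a fixed complex strip.

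The field of the $j$-th system tends to $0$ on $\eta=0$, so the limit is a response solution for each real $\xi$. Its first component is $\xi+O(\rho^{1/4})$ and is continuous in $\xi$. This gives a continuum of distinct analytic solutions.

**Step 3: a non-flat system has a libration with twist.** Let $v>e^{-10\ell^2}$ and $s=\sigma/(2\ell^2)$. The three lines theorem gives $|V|\le v^{1-\ell^{-2}}\le e^{10}v$ for $|\operatorname{Im}x|\le s$. Scaling by $\sqrt v$ gives the Hamiltonian $\rho\sqrt v\,h_1+R/\sqrt v$, where
$$h_1=U(x)+\tfrac12y^2a(x,\sqrt v\,y),\qquad\min U=0,\quad\max U=1.$$
For $|\operatorname{Im}x|<s/2$ and $|y|<3$, the first two derivatives of $h_1$ are bounded by $Cs^{-2}\le L:=\rho^{-3/N}$. Also $\partial_yh_1=y(1+O(\rho^{1/2}))$.

Lift $x$ to $\mathbb R$ and choose $x_0$ with $U(x_0)=0$. For $E\in[\frac12,1]$ let $\zeta(E)=(x_0,y)$ be the point with $y>0$ and $h_1=E$. Let $T(E)\le\infty$ be its period under the flow $\varphi^t$ of $h_1$. On a closed orbit $y$ must fall to $0$ and return, so $T\ge1/L$.

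For $E<1$ the orbit stays between two consecutive points where $U=1$, and in $|y|<2$. It is closed unless $E$ is one of finitely many critical values. The area swept out gives $\int_{1/2}^{3/4}T\,dE\le8\pi$. Hence $T(E_0)\le32\pi$ for some $E_0\le\frac34$.

We claim that there is $E_1\in[E_0,1)$ with
$$T(E_1)\le32\pi+1,\qquad T'(E_1)\ge1.\tag{4.1}$$
Let $[E_0,E_*)\subset[E_0,1)$ be the maximal interval on which $T$ is finite, hence analytic. If the claim fails, then $T(E)\le T(E_0)+E-E_0$ on this interval. The orbit of $\zeta(E_*)$ is then closed, being a limit of closed orbits with periods in $[1/L,32\pi+1]$.

If $E_*<1$, nearby orbits are closed too, which contradicts maximality. If $E_*=1$, the closed orbit must meet $y=0$ at a maximum of $U$. Such a point is an equilibrium, which is again a contradiction. This proves (4.1).

By Gronwall's inequality there is $\kappa_1=e^{-CL}$ such that $\varphi^t(\zeta(E))$ is holomorphic and stays in the domain above, for $|E-E_1|<\kappa_1$ and $t$ within $\kappa_1$ of $[-1,32\pi+2]$. The period solves $x(\varphi^t\zeta(E))=x_0$, and the $t$-derivative of the left side is at least $\frac12$ at $(T(E_1),E_1)$. By the implicit function theorem and Cauchy's estimates, $T$ is holomorphic for $|E-E_1|<\kappa_1^C$, with $|T-T(E_1)|\le\kappa_1^2$.

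Consequently the action–angle variables
$$I=\frac1{2\pi}\int_{E_1}^ET,\qquad(x,y)=\varphi^{\phi T(E)/2\pi}(\zeta(E))$$
are holomorphic for $|I|,|\operatorname{Im}\phi|<\kappa_1^C$. In them the Hamiltonian is $h_2(I)+R_2(\theta,\phi,I)$, where
$$h_2''=-4\pi^2\rho\sqrt v\,T'/T^3,\qquad\rho\sqrt v\ge e^{-L},\qquad|R_2|\le\exp(5\ell^2-\rho^{-b}).$$
Put $\kappa=\exp(-\rho^{-4/N})$, which is smaller than any fixed power of $\kappa_1$. By (4.1) and Cauchy's estimates, for $|I|<\kappa$,
$$|h_2''|\ge\kappa,\qquad|h_2'|,|h_2''|,|h_2'''|\le1/\kappa .$$
Since $4/N<b$, the remainder $R_2$ is smaller than any fixed power of $\kappa$.

**Step 4: secondary resonances.** Since $d\ge2$, Dirichlet's theorem gives $K(\eta)\le C/\eta$ for $\eta\le1$. Together with the Diophantine condition, this yields $\nu_0$ with
$$|\nu_0|\le C\kappa^{-3},\qquad\kappa^{3\tau}/C\le|\omega\cdot\nu_0|<\kappa^3 .$$
The image of $(-\kappa/2,\kappa/2)$ under $h_2'$ has length at least $\kappa^2$. So at least $1/(2\kappa)$ integer multiples $\nu$ of $\nu_0$ satisfy $\omega\cdot\nu=h_2'(I_\nu)$ with $|I_\nu|<\kappa/2$. They have $|\nu|\le C\kappa^{-3\tau-4}$, and the points $I_\nu$ are at least $\kappa^{3\tau+1}/C$ apart.

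Set $\sigma'=\kappa^{3\tau+6}$, $\rho'=\sigma'^N$ and $\lambda=\rho'/h_2''(I_\nu)$. Substitute
$$\phi=\xi+\nu\cdot\theta,\qquad I=I_\nu+\lambda\eta .$$
For $|\operatorname{Im}\theta_j|,|\operatorname{Im}\xi|<\sigma'$ and $|\eta|<1$, this stays in $|I|,|\operatorname{Im}\phi|<\kappa$. The new Hamiltonian is
$$\lambda^{-1}\big[h_2(I)-h_2(I_\nu)-(\omega\cdot\nu)(I-I_\nu)+R_2\big]=\tfrac12\rho'\eta^2+O(\rho'^2\kappa^{-3})+O\big(|R_2|/(\rho'\kappa)\big).$$
It is therefore a $(\sigma',\rho')$-system.

The annuli $|I-I_\nu|<|\lambda|$ are disjoint. By Step 0 each contains an analytic quasi-periodic solution. These annuli lift to the $(x,y)$-plane, so the solutions are homotopic to constants in the cylinder. Hence a non-flat system has at least $1/(2\kappa)$ analytic response solutions.

**Step 5: conclusion.** Build a sequence of systems as follows. After a flat system take the one from Step 2. After a non-flat system take any one from Step 4. Along this sequence $\rho\to0$. Every change of variables is injective for each real $\theta$ and maps analytic response solutions to analytic response solutions.

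If the sequence is eventually flat, Step 2 gives infinitely many solutions. Otherwise Step 4 gives at least $1/(2\kappa)$ solutions for arbitrarily small $\kappa$. ∎

## 5. Proof of Theorem 4

We take $r=2$. For larger $r$, use the same perturbations, independent of the remaining coordinates.

### 5.1 The model

Let $V(x)=U(x_1)+U(x_2)$, where $U$ has only the critical points $0$ and $\pi$, with $U''(0)=\frac12$ and $U''(\pi)=-\frac12$. At each of the four critical points $x_*$ of $V$, the Hessian is $V_*=\operatorname{diag}(c_1,c_2)$ with $c_i=\pm\frac12$. Put $B_*=\sqrt{(1-c_1)(1-c_2)}\le\frac32$.

Let $B$ be a function on $\mathbb T^2$ with zero mean and $B(x_*)=B_*$ at these four points. Write $B=\partial_1a_2-\partial_2a_1$ with $a$ periodic. We use two versions.

- *Smooth version.* Near each $x_*$, $V$ is quadratic and $B$ is constant.
- *Polynomial version of order $j$.* Let $2U'(x)$ be the Taylor polynomial of $\arcsin$ of order $j$, evaluated at $\sin x$. That polynomial is odd with non-negative coefficients, so $U$ is periodic and has no other critical points. For $B$, take a trigonometric polynomial equal to $B_*+O(|x-x_*|^j)$ at each $x_*$, and subtract a multiple of $\sin^{2j}x_1$ to remove its mean. Then $a$ can be taken to be a trigonometric polynomial.

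For $\nu\in\mathbb Z^d$ with $\eta=\omega\cdot\nu>0$, and for $0<\mu\le1$, set
$$P=-\eta\,a(x)\cdot y+\eta^2\Big(\tfrac12|a(x)|^2+V(x)-\mu\cos(\nu\cdot q)\sin x_1\Big).$$
Since $d\ge2$, $\eta$ can be arbitrarily small. In this section a prime on a trajectory denotes $d/ds$, where $s=\eta t$, and $J(v_1,v_2)=(v_2,-v_1)$. The solutions of $H_0+P$ satisfy
$$x''=B(x)Jx'-\nabla V(x)+\mu\cos(\nu\cdot q)\,(\cos x_1,0),\qquad|q''|\le C\mu|\nu|.\tag{5.1}$$
We need three facts.

**Localisation.** *If $x(s)$ stays in a ball of sufficiently small radius $\delta$ for all $s$, then $|x'|\le1$, and $|x-x_*|\le C(\delta+\mu)$ for one critical point $x_*$.*

Indeed, $|x''|\le C(1+|x'|)$, so a speed of at least $1$ would move $x$ by a fixed distance. Let $x_0$ be the centre of the ball. Then
$$x''-B(x_0)Jx'=-\nabla V(x_0)+O(\delta+\mu).$$
The left side has zero time average, so $|\nabla V(x_0)|\le C(\delta+\mu)$. The claim follows because $V$ is a Morse function.

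**Resonance.** Put $\xi=x-x_*$. For small $\delta$ and $\mu$, equation (5.1) becomes
$$\mathcal L\xi:=\xi''-B_*J\xi'+V_*\xi=\mu\cos(\nu\cdot q)(\cos x_1,0)+\mathcal N,\tag{5.2}$$
where $\mathcal N=0$ in the smooth version and $|\mathcal N|\le C|\xi|^j$ in the polynomial version. We claim:
$$|\xi|\le\tfrac1{10}\ \text{ and }\ |\nu\cdot q-s|\le\tfrac1{10}\ \text{ for all }s\quad\Longrightarrow\quad\sup|\mathcal N|\ge\mu/8.\tag{5.3}$$
The operator $\mathcal L$ is formally self-adjoint. By the choice of $B_*$, it annihilates
$$\psi(s)=\Big(\cos s,\ -\frac{1-c_1}{B_*}\sin s\Big),\qquad|\psi|\le2.$$
Since $\xi$ and $\xi'$ are bounded, $\psi\cdot\mathcal L\xi$ has zero time average. On the other hand, $\cos(\nu\cdot q)\cos x_1$ is within $\frac15$ of $\pm\cos s$, with a fixed sign. So the forcing term contributes at least $\mu/4$ in modulus to long time averages. This proves (5.3).

**Compactness.** *If functions $g_i$ on $\mathbb T^d$ are equi-Lipschitz and $D^2g_i\to0$ uniformly, then $g_i-\bar g_i\to0$ uniformly.*

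This follows from the Arzelà–Ascoli theorem, because every Fourier coefficient of $g_i$ with non-zero index tends to $0$.

On an $\omega$-torus with $u$ $n$-Lipschitz, (5.1) gives $|D^2u|\le Cn\eta$ for $\eta\le1$. So for fixed $n$ the oscillation of $u$ tends to $0$ with $\eta$, uniformly in $\mu$.

### 5.2 Proof of (a)

Use the smooth version. Fix $\delta$ so small that, for $\mu\le\delta$, localisation gives $\mathcal N=0$ and $|\xi|\le\frac1{10}$.

If $Q=0$, every solution has $\nu\cdot q=s$ after a time shift. By (5.3), no solution stays in a ball of radius $\delta$.

For general $Q$, fix $n$. First choose $\nu$ with $\eta$ so small that $u$ has oscillation at most $\delta$ on every $n$-Lipschitz $\omega$-torus. Then choose $\mu$ so small that $|\nu\cdot w|\le\frac1{10}$ on every such torus; this is possible by (5.1) and compactness. Applying (5.3) to the orbit with $\theta_0=0$ shows that no such torus exists.

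Call the resulting perturbation $P_n$. By taking first $\eta$ and then $\mu$ smaller, we can make $P_n$ as small as we like in $C^n$ on $|y|\le1$.

We now combine the $P_n$ into one function. Let $\varepsilon_n=2^{-n}$ and $e_1=(1,0)$. Let $\chi$ be smooth, equal to $1$ for $|y|\le\frac1{10}$ and to $0$ for $|y|\ge\frac15$. Put
$$f=-y_1+g,\qquad g=\sum_{n\ge1}\varepsilon_n^{-1}\chi(y/\varepsilon_n-e_1)\,P_n(q,x,y-\varepsilon_ne_1).$$
The terms have disjoint supports. If the $P_n$ are small enough, the series converges in $C^\infty$ and $g$ vanishes to infinite order at $y=0$. In particular $|\partial_xg|\le C|y|^2$ and $|\partial_yg|\le C|y|$.

Put $p=y-\varepsilon_ne_1$. In the region $|p|<\varepsilon_n/10$, the Hamiltonian $H_0+\varepsilon_nf$ equals $H_0+P_n$ written in the variable $p$, up to a constant.

Suppose a solution has $|p(t_0)|=\varrho\ge\varepsilon_n/10$. As long as $|p-p(t_0)|\le\varrho/4$, we have $|y|\le12\varrho$. For large $n$ this gives
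$$|\dot p|\le C\varepsilon_n\varrho^2,\qquad|\dot x-p(t_0)|\le\varrho/2.$$
This lasts for a time at least $1/(C\varepsilon_n\varrho)$, during which the lift of $x$ moves by at least $2^n/C$. For large $n$, that is impossible on an $n$-Lipschitz torus or inside a ball of radius $\delta$. Such solutions would therefore lie in $|p|<\varepsilon_n/10$, where we have already excluded them. ∎

### 5.3 Proof of (b)

Fix $n$ and use the polynomial version with $j=50n^2$. Constants may now depend on $n$.

Since $K(t)\le C/t$, there are infinitely many $t=4^{-i}$ with $K(t)\le8K(4t)$. For each of them choose $\nu$ realising $K(t)$, with $\eta=\omega\cdot\nu>0$, and write $K=K(4\eta)$. Along this sequence,
$$\eta\to0,\qquad K\to\infty,\qquad K\le|\nu|\le8K.$$
Take $\mu=e^{-2n|\nu|}$. Then $P\to0$ on the complex domain in the statement.

Suppose that infinitely many of these perturbations have an $\omega$-torus with the stated bounds. By compactness and localisation, $\xi=u-x_*\to0$ uniformly.

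By analyticity, the Fourier modes of $w$ and $\xi$ with $|\nu'|\ge K$ contribute at most $Ce^{-K/(2n)}$ in supremum norm. The other non-zero modes have $|\omega\cdot\nu'|\ge4\eta$. So (5.1) gives
$$\sup|\nu\cdot w|\le C|\nu|\big(K^d\mu|\nu|+e^{-K/(2n)}\big)\to0 .$$

On the mode $\nu'$, the operator $\mathcal L$ acts as $-\lambda^2-i\lambda B_*J+V_*$, with $\lambda=\omega\cdot\nu'/\eta$. Its inverse has norm at most $2$ when $\lambda=0$ or $|\lambda|\ge4$. Parseval's identity applied to (5.2) gives
$$\|\xi\|_{L^2}\le C\mu+C\|\xi\|_\infty^{j-1}\|\xi\|_{L^2}+Ce^{-K/(2n)}.$$
Hence $\|\xi\|_{L^2}\le Ce^{-K/(2n)}$, and for large $K$,
$$\|\xi\|_\infty\le CK^de^{-K/(2n)}\le e^{-K/(3n)}.$$
Now (5.3) applies and yields
$$e^{-16nK}\le\mu\le C\|\xi\|_\infty^j\le Ce^{-50nK/3}.$$
This is false for large $K$. ∎
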